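\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Univalent quadratic vector fields with an isolated singularity]{The univalent quadratic vector fields in three variables with an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the quadratic homogeneous vector fields on $\C^3$ that have an isolated singularity and no multivalued solutions. Guillot divided these into six families and listed the members of the first two. We treat the other four, and we replace his sufficient conditions for univalence by necessary and sufficient ones.
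\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vector field is \emph{univalent}, or \emph{semicomplete}, if none of its solutions is multivalued. Deciding which polynomial vector fields have this property is the autonomous part of Painlev\'e's problem. The homogeneous case comes first, since the terms of highest degree of a univalent vector field form a univalent one. This article concerns the quadratic homogeneous vector fields on $\C^3$ that are \emph{nondegenerate}, that is, that vanish only at the origin.

Such a vector field, if univalent, has seven invariant lines through the origin, its \emph{radial orbits}. Each has two \emph{Kowalevski exponents} $(u_i,v_i)$, which are nonzero integers, and $\sum 1/(u_iv_i)=1$. The vector field is in the \emph{$n$th family} if $n$ is the least number of terms of this sum that add up to~$1$. Guillot~\cite{G18} proved that those in the first two families belong to an explicit list, his equations I--XXVIII, and gave sufficient conditions for their univalence. He left open the third, fourth, fifth and seventh families. Some special classes are also understood: the divergence-free vector fields~\cite[Theorem~C]{G06} and the generalized Darboux--Halphen systems studied by Maier~\cite{Mai}. Guillot and Ram\'{\i}rez~\cite{GRa} computed the possible exponents in the seventh family under the assumption that there is an invariant plane.

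We give the classification for all the families. Its statement requires one operation and a few models.

Give the coordinates positive weights $w_i$ and let $E=\sum w_iz_i\partial_{z_i}$. A polynomial vector field $Z$ is \emph{of type} $(w_1,w_2,w_3)$ if $[E,Z]=Z$; the quadratic ones are those of type $(1,1,1)$. We write $f'$ for $Zf$, and we represent a radial orbit by its unique point $c\neq0$ with $Z(c)=E(c)$.

Let $Z$ be nondegenerate of type $(1,w,w+1)$, with $w\in\{1,2\}$. A radial orbit $c$ is \emph{admissible} if there are polynomials $x$ and $f$ of weights $1$ and $w$, with $f(c)=0$, such that $(x,f,f')$ is a system of coordinates. The \emph{lift} of $Z$ at $c$ is $Z$ written in the variables
\[(x,\ f,\ f'/f).\]
It is polynomial and nondegenerate (Lemma~\ref{lift}), and $c$ determines it up to a linear change of coordinates. Lifting takes type $(1,2,3)$ to type $(1,1,2)$, and type $(1,1,2)$ to type $(1,1,1)$. A \emph{double lift} is a lift of a lift. Conversely, each radial orbit with exponents $(1,2)$ of a nondegenerate univalent quadratic vector field exhibits it as the lift of a vector field of type $(1,1,2)$, which we call a \emph{reduction}.

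The planar vector fields
\[Y_3=z^2\partial_y+y^2\partial_z,\qquad Y_4=z\partial_y+2y^3\partial_z,\qquad Y_6=z\partial_y+6y^2\partial_z\]
have types $(w_1,w_2)=(1,1)$, $(1,2)$ and $(2,3)$, and are solved by elliptic functions. Put
\[Y_d^{[n]}=x^2\partial_x+Y_d+(1-n)x(w_1y\partial_y+w_2z\partial_z).\]
We also regard the following equations of Chazy as vector fields of type $(1,2,3)$ in $(\phi,\phi',\phi'')$:
\begin{align*}
\text{IX:}\quad&\phi'''=54\phi^4+72\phi^2\phi'+12(\phi')^2,\\
\text{X:}\quad&\phi'''=6\phi^2\phi'+\tfrac{3}{11}(9\pm7\sqrt3)(\phi^2+\phi')^2,\\
\text{XI:}\quad&U''=6U^2\ \text{ for }\ U=\phi'-\tfrac14(1-k^2)\phi^2,&& k\in\Z,\ k\geq2,\ 6\nmid k,\\
\text{XII:}\quad&\phi'''=2\phi\phi''-3(\phi')^2+\tfrac{4}{36-k^2}(6\phi'-\phi^2)^2,&& k\in\Z,\ k\geq 2,\ k\neq6.
\end{align*}
Roman numerals not preceded by Chazy's name refer to the list in~\cite{G18}.\footnote{We take those equations as they are derived in the body of~\cite{G18}. In particular, V and VIII--X include the term $z^2\partial_z$, and $\beta=\frac18((2n-1)^2-q^2)$ in VI.}

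\begin{main}
A quadratic homogeneous vector field on $\C^3$ with an isolated singularity at~$0$ is univalent if and only if, up to a linear change of coordinates, it is one of the following.
\begin{enumerate}
\item[(a)] One of the equations {\rm I--IV}, with integer parameters $m_i,m,n,k$ of absolute value at least~$2$; one of {\rm XVI--XXVIII}; or one of {\rm V--XV}, with integer parameters for which the triple in Table~\ref{theta} satisfies
\begin{equation}\tag{$*$}\label{star}
\theta_i\in\Z\ \Longrightarrow\ \theta_j+\theta_l\text{ or }\theta_j-\theta_l\text{ belongs to }\{|\theta_i|-1-2h:\ h\in\Z,\ 0\le h<|\theta_i|\}
\end{equation}
whenever $\{i,j,l\}=\{1,2,3\}$.
\item[(b)] The vector field $Y_3^{[n]}$, a lift of $Y_4^{[n]}$, or a double lift of $Y_6^{[n]}$, for $n\in\Z\setminus\{0\}$.
\item[(c)] One of the two vector fields
\[W_q=(x^2-10q)\partial_x+(z^2-xy)\partial_y+(y^2-xz)\partial_z,\qquad q=yz\ \text{ or }\ q=\tfrac13(y^2+yz+z^2).\]
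\item[(d)] A double lift of Chazy {\rm IX, X, XI} or {\rm XII}.
\item[(e)] A lift of a reduction of a nondegenerate vector field among {\rm XVI} and {\rm XXIV--XXVIII}.
\end{enumerate}
\end{main}

\begin{table}[ht]\centering
\begin{tabular}{cl|cl|cl}
V&$(p/m,q,r/m)$&IX&$(p/2,q/4,r/4)$&XIII&$(1/2,n/4,q/4)$\\
VI&$(1/2,n,q/2)$&X&$(p/2,q/3,r/6)$&XIV&$(1/2,1/3,q/6)$\\
VII&$(1/2,n/2,q)$&XI&$(1/2,n/3,q/6)$&XV&$(1/2,1/3,k/6)$\\
VIII&$(p/3,q/3,r/3)$&XII&$(1/2,n/6,q/3)$&&
\end{tabular}\smallskip
\caption{The triples $(\theta_1,\theta_2,\theta_3)$.}\label{theta}
\end{table}

\begin{table}[ht]\centering
\begin{tabular}{ll}
Model&Kowalevski exponents\\\hline
$Y_3^{[n]}$; $W_q$ (with $n=2$)&$(1,3)^3,\ (n,n),\ (-n,3n)^3$\\
$Y_4^{[n]}$&$(1,4)^2,\ (n,2n),\ (-n,4n)^2$\\
$Y_6^{[n]}$&$(1,6),\ (2n,3n),\ (-n,6n)$\\
Chazy IX&$(2,5)^2,\ (-3,10)$\\
Chazy X&$(2,5),\ (3,4),\ (-5,12)$\\
Chazy XI&$(2,3),\ (6,k),\ (6,-k)$\\
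Chazy XII&$(-2,-3),\ (1,k),\ (1,-k)$\\
reductions of XVI&$(2,3)^4,\ (-1,6)$\\
reductions of XXIV--XXVI&$(1,4),\ (2,3)^2,\ (-2,7),\ (-7,12)$\\
reductions of XXVII, XXVIII&$(1,4),\ (2,3)^2,\ (-3,8)^2$
\end{tabular}\smallskip
\caption{The models. Superscripts count repetitions.}\label{exps}
\end{table}

The list has repetitions. Each model gives at most fifteen quadratic vector fields. Their exponents can be read from Table~\ref{exps}, because a lift replaces one pair $(u,v)$ by $(1,w+1)$, $(v-u,u)$, $(u-v,v)$. For instance, one double lift of Chazy~IX, with $\phi=-x$, is linearly equivalent to
\[(x^2+yz)\partial_x-y(12x+y+19z)\partial_y+z(17x+2y+19z)\partial_z.\]
It has the exponents $(1,2)$, $(1,3)$, $(2,5)^2$, $(-3,16)$, $(-16,13)$, $(-13,10)$ and lies in the seventh family.

It follows from the theorem that \emph{every nondegenerate univalent quadratic vector field on $\C^3$ has an invariant plane}, so that the assumption in~\cite{GRa} is automatic. Vector fields with a nonisolated singularity are not treated here.

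We do not claim that each entry is new; the vector fields $W_q$, for example, are divergence-free and fall under~\cite{G06}. The point is that the list is exhaustive. Substitutions equivalent to lifts were used in~\cite{G18} to integrate XVII--XXIII. We rely on the Main Theorem of~\cite{G18}, and on the work of Chazy~\cite{Cha} and Cosgrove~\cite{Cos}. We need no further machine computation, nor the unknown relations among the exponents discussed in~\cite{G18,GRa}.

The proof treats the known relations as an identity between quadratic forms, in which the radial orbits with $u_iv_i<0$ contribute with a definite sign. If at most four orbits have $u_iv_i>0$, this forces one of the configurations studied in Section~\ref{sec:special}, as we show in Section~\ref{sec:four}. The other case is handled in Section~\ref{sec:five} through the birational theory of foliations. The use of the affine structures that time induces on the leaves comes from~\cite{GRe}; see also~\cite{DG}. Condition~\eqref{star} is established in Section~\ref{sec:ric}.

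\section{Preliminaries}

Until Section~\ref{sec:ric}, $X$ denotes a nondegenerate univalent quadratic vector field on $\C^3$. Facts about $X$ quoted without proof are in~\cite[Section~2]{G18}. Univalence may be tested on a Zariski-open set, and is a birational invariant~\cite{GRe}.

\subsection{Kowalevski exponents}
At a radial orbit $c$ of $Z$, the linear part of $E-Z$ has the eigenvalue $-1$ along the orbit. The other two eigenvalues are the exponents $(u,v)$. Taking traces,
\begin{equation}\label{trace}u+v=1+\textstyle\sum w_i-\dv Z(c).\end{equation}
If $z(t)$ solves $Z$, then $e^r\cdot z(-e^r)$ solves $E-Z$, where the dot is the weighted action of $\C^*$. So if $Z$ is univalent, the flow of $E-Z$ near $c$ is $2\pi i$-periodic, and is conjugate to a diagonal linear flow with integer eigenvalues~\cite[Section~2.1]{G06}. This has the following consequence.
\begin{enumerate}
\item[(P)] Let $e$ be an eigenvector for the eigenvalue $1$, and let $x$ have weight one, with $x(c)=0$ and $dx(e)\neq0$. Then $Z$ has solutions that are meromorphic at $t=0$, have leading term $(-1/t)\cdot c$, and along which $x(0)$ takes any prescribed nonzero value.
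\end{enumerate}

For a pair of nonzero integer exponents put
\[\xi=uv,\qquad\tau=u+v-1,\qquad\kappa=1-\tau/\xi=(1-1/u)(1-1/v).\]
The orbit is a \emph{saddle} if $\xi<0$. It is \emph{dicritical} if $\xi>0$, and then it is \emph{positive} or \emph{negative} according to the sign of its exponents. Positive orbits have $0<\tau\le\xi$, and negative ones have $\kappa>1$. We have $\kappa=0$ if an exponent is $1$, $\kappa=\frac14$ for $(2,2)$, $\kappa=\frac13$ for $(2,3)$, and $\kappa>\frac13$ otherwise.

The three relations $\sum(u_i+v_i)^j/\xi_i=4^j$, $j=0,1,2$, satisfied by $X$ amount to the first of the identities
\begin{equation}\label{relX}\sum_{i=1}^7\frac{(\tau_i-t)^2}{\xi_i}=(3-t)^2\quad\text{for all }t,\qquad\sum_{i=1}^7\kappa_i=4,\end{equation}
and the second follows from it.

\subsection{Invariant planes}\label{planes}
A plane containing three radial orbits of $X$ is invariant. An invariant plane contains exactly three. If we write their exponents with the tangent one first, then $\sum1/u_i=1$ and $\sum v_i/u_i=1$. The tangent exponents are therefore $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ or $(1,m,-m)$, and in the case $(3,3,3)$ the restriction is linearly equivalent to~$Y_3$.

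At an orbit with exponents $\pm(1,2)$, the plane tangent to the exponent $\pm1$ is invariant~\cite[Lemma~4.1]{G18}. For $(-1,-2)$, the other two orbits in this plane have exponents $(1,b)$ and $(1,-1-b)$, for some $b\geq1$.

If $(1,0,0)$ has exponents $(2,2)$, then, the linear part being diagonalizable,
\begin{equation}\label{radial}(y,z)'=Y(y,z)-x\,(y,z)\end{equation}
for a planar quadratic vector field $Y$. Hence the plane spanned by this orbit and any other radial orbit is invariant.

Now let $M$ be nondegenerate of type $(1,1,2)$, with nonzero exponents. A \emph{plane} is the zero set of a polynomial $x$ of weight one. If $(x,s,y)$ are coordinates of weights $(1,1,2)$, then $x'|_{x=0}$ is a combination of $s^2$ and $y$. Thus a plane containing two radial orbits is invariant, and so is the plane through an inadmissible orbit. There is at most one invariant plane, since otherwise $M$ would vanish at $(0,0,1)$. On it, $M$ reads $s''=Ass'+Bs^3$ with $B\neq0$. This equation has two radial orbits, given by $Bs^2+As=2$, whose exponents satisfy
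\begin{equation}\label{half}u_i=4-As_i,\qquad 1/u_1+1/u_2=1/2.\end{equation}

\subsection{Lifts and reductions}
\begin{Lemma}\label{lift}
The lifts are exactly the nondegenerate vector fields which, in some coordinates $(x,f,s)$ of weights $(1,w,1)$, satisfy
\begin{equation}\label{form}f'=fs,\qquad x'\equiv x^2,\quad s'\equiv-s^2+\beta xs+\gamma x^2\pmod f.\end{equation}
The radial orbits of the lift of $Z$ at $c$ that lie outside $f=0$ are those of $Z$ other than $c$, with the same exponents. If $c$ has exponents $(u,v)$, those within $f=0$ have exponents $(1,w+1)$, $(v-u,u)$ and $(u-v,v)$.
\end{Lemma}
\begin{proof}
Put $g=f'$ and normalize $x(c)=1$, so that $c=(1,0,0)$ in the coordinates $(x,f,g)$. Then $x'-x^2$ belongs to the ideal $(f,g)$, and $g'\equiv\beta xg+\gamma x^2f$ modulo its square. Substituting $g=fs$ gives~\eqref{form}. Conversely, \eqref{form} and the weights imply that $x'$ and $(fs)'$ are polynomials in $x$, $f$ and $fs$. The two vector fields are isomorphic where $f\neq0$, and neither has a zero other than the origin within $f=0$.

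The radial orbits of the lift within $f=0$ are $(x,s)=(0,-1)$, $(1,s_1)$ and $(1,s_2)$, where $s_1,s_2$ are the roots of $s^2+(1-\beta)s-\gamma$. Their exponents are $(1,w+1)$, $(s_1-s_2,w-s_1)$ and $(s_2-s_1,w-s_2)$. Those of $c$ are $w-s_1$ and $w-s_2$.
\end{proof}

Suppose that $X$ has a radial orbit $c$ with exponents $(1,2)$. Let $f=0$ be the invariant plane tangent to the exponent $1$, let $s=f'/f$, and let $x$ be another linear form vanishing at $c$. The exponents show that $s(c)=-1$ and that $x'$ contains neither $xs$ nor $s^2$. By nondegeneracy it contains $x^2$. After scaling $x$ we have~\eqref{form}, and the reduction $M$ is $X$ in the variables $(x,f,fs)$.

By the lemma, $M$ has five radial orbits, with nonzero integer exponents, and it has one dicritical orbit fewer than $X$. Replacing $(u,v)$ by $(v-u,u)$ and $(u-v,v)$ lowers $\sum(\tau-t)^2/\xi$ by~$1$. Hence, for $M$,
\begin{equation}\label{relM}\sum_{i=1}^5\frac{(\tau_i-t)^2}{\xi_i}=\frac{(4-t)^2}2,\qquad\sum_{i=1}^5\kappa_i=3.\end{equation}

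\subsection{Chazy's classification}\label{chazy}
The equation $\phi'''=a_1\phi^4+a_2\phi^2\phi'+a_3(\phi')^2+a_4\phi\phi''$ is nondegenerate exactly when $a_1\neq0$. In that case it is univalent if and only if, after scaling $\phi$, it is one of the equations Chazy IX--XII of the introduction. This is due to Chazy~\cite{Cha} and, for the integration of IX and X, to Cosgrove~\cite{Cos}. See also~\cite{G12}.

\subsection{An inequality}
\begin{Lemma}\label{key}
Let $0<a\le\tau_0$. Consider $k$ dicritical orbits with $\xi_i\geq a$, such that each $x_i=\tau_i-\tau_0$ is either nonnegative or smaller than $-2a$. If
\[\sum_{i=1}^k\frac{(x_i-t)^2}{\xi_i}\geq\frac{k-1}{a}\,t^2\qquad\text{for all real }t,\]
then at most one $x_i$ is nonzero.
\end{Lemma}
\begin{proof}
The hypothesis reads $t^2/a+\sum f_i\geq0$, where $f_i=(x_i-t)^2/\xi_i-t^2/a$. Suppose that the nonzero $x_i$ all have the same sign, and let $t=x_j$ be the one of largest absolute value. Then $t^2/a+f_j=0$. The other $f_i$ are nonpositive, and negative if $x_i\neq0$. This proves the lemma in this case.

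Otherwise let $x=\max x_i>0$ and $y=-\min x_i>2a$, and take $t=-r$, where $r=x+y$. If $x_i\leq0$ then $f_i\le0$, and if $x_i=-y$ then $t^2/a+f_i\le x^2/a$. If $x_i>0$ then $\xi_i\geq\tau_i\geq x_i+a$, so
\[f_i\leq\frac{x_i(ax_i+2ar-r^2)}{a(x_i+a)}<0.\]
Keeping only the two extreme indices, we get the contradiction
\[0\le\frac{x^2}a+\frac{x(ax+2ar-r^2)}{a(x+a)}=\frac{x(2a-y)(2x+y)}{a(x+a)}<0.\qedhere\]
\end{proof}

\section{Some special configurations}\label{sec:special}

\subsection{Vector fields with $x'=x^2$}
Up to a translation of time, the solutions of $Y_d^{[n]}$ with $x\neq0$ are
\begin{equation}\label{subs}x=-1/t,\qquad y=t^{(n-1)w_1}\eta_1(T),\qquad z=t^{(n-1)w_2}\eta_2(T),\qquad T=t^n/n,\end{equation}
where $(\eta_1,\eta_2)$ solves $Y_d$. So $Y_d^{[n]}$ is univalent for every nonzero integer $n$. It is clearly nondegenerate.

\begin{Lemma}\label{susp}
Let $Z$ be univalent of type $(1,w_1,w_2)$, with $x'=x^2$ and $Z|_{x=0}=Y_d$. If $Z$ has a dicritical orbit outside $x=0$, then it is $Y_d^{[n]}$ in suitable coordinates, for some $n\in\Z\setminus\{0\}$.
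\end{Lemma}
\begin{proof}
Since $\dv Y_d=0$, we may write $\dv Z=[2+(1-n)(w_1+w_2)]x$ with $n\in\C$. By~\eqref{trace}, the orbits outside $x=0$ have $u+v=n(w_1+w_2)$, so $n\neq0$.

Locally in $t$, the substitution~\eqref{subs} turns $Z$ into a Hamiltonian system. Its Hamiltonian is $G=\sum_{j\ge0}T^{-j}G_{d-j}(\eta_1,\eta_2)$, where $G_i$ has weight $i$ and $G_d$ is the Hamiltonian of $Y_d$. Complete powers in $G$, giving $1/T$ the weight one; this amounts to a quasihomogeneous change of the coordinates $y,z$. The system becomes, for $d=3,4,6$ respectively,
\[\left\{\begin{aligned}\dot\eta_1&=\eta_2^2+A\eta_1+C,\\ \dot\eta_2&=\eta_1^2-A\eta_2-B,\end{aligned}\right.\qquad\ddot\eta_1=2\eta_1^3+A\eta_1+B,\qquad\ddot\eta_1=6\eta_1^2+A,\]
where $A,B,C$ are constant multiples of negative powers of $T$.

We now use Painlev\'e's classical argument (compare~\cite[Chapter~XIV]{Ince}). The radial orbits of $Y_d$ are radial orbits of $Z$ with exponents $(d,1)$. By~(P), each of them gives a meromorphic solution with a pole at any prescribed $T_0\ne0$. With $\theta=T-T_0$, substitution into the equations gives:
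\begin{itemize}
\item for $d=3$, $\eta_1\sim-\omega/\theta$, $\eta_2\sim-\omega^2/\theta$ and $\eta_1\eta_2=\theta^{-2}+O(1)$, with $\omega$ any cube root of unity;
\item for $d=4$, $\eta_1=\pm\theta^{-1}+O(\theta)$, with either sign;
\item for $d=6$, $\eta_1=\theta^{-2}+O(1)$.
\end{itemize}
Along such a solution $\partial G/\partial T=dG/dT$ has no residue. This means that $\ddot A-\omega\dot B-\omega^2\dot C=0$, that $\frac12\ddot A\pm\dot B=0$, and that $\ddot A=0$, respectively. Hence $A=B=C=0$ and $Z=Y_d^{[n]}$. The exponents at $(1,0,0)$ are $(nw_1,nw_2)$, so $n$ is an integer.
\end{proof}

\subsection{Three orbits with exponents $(1,3)$ or $(2,2)$}
\begin{Lemma}\label{three}
If three radial orbits of $X$ have exponents in $\{(1,3),(2,2)\}$, then $X$ is some $Y_3^{[n]}$ or some $W_q$. In particular, $X$ has exactly four dicritical orbits, and none has exponents $(-1,-2)$.
\end{Lemma}
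\begin{proof}
By~\eqref{trace}, $\dv X$ vanishes on the three orbits. Suppose that $x=\dv X$ is not zero. The plane $x=0$ is then invariant. Its tangent exponents lie in $\{1,2,3\}$, so they are $(3,3,3)$, and the transverse ones equal~$1$. Thus $x'/x$ vanishes on the plane. It is not identically zero, as there are radial orbits off the plane, so we may assume that $x'=x^2$. The four orbits off the plane have $\sum1/\xi=0$, and Lemma~\ref{susp} applies.

Suppose that $\dv X=0$. The saddles then have $-\xi\in\{5,12,21,\dots\}$. If there were $k$ orbits $(1,3)$ and no orbit $(2,2)$, the reciprocals of $7-k$ of these numbers would add up to $k/3-1$. This forces $k=4$, then the summands $\frac15$ and $\frac1{12}$, and leaves $\frac1{20}$, which is not available.

So there is an orbit $(2,2)$, and $X$ has the form~\eqref{radial}. By adding a linear form in $y,z$ to $x$ we arrange that $\dv Y=0$, and then $x'=x^2+R(y,z)$. The other six radial orbits lie, two by two, over three invariant lines of $Y$. The cubic Hamiltonian of $Y$ therefore has distinct factors, and we may take $Y=Y_3$. Its radial orbits are the points $e=(\omega,\omega^2)$, $\omega^3=1$. The two radial orbits of $X$ over $e$ are $(\rho-1,\rho e)$, where
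\[(1+R(e))\rho^2-3\rho+2=0,\]
and their exponents are $(4-3\rho,3\rho)$. Since $\rho\neq0$, the tangent exponents of this invariant plane are $(2,1,-2)$ or $(2,3,6)$. Accordingly $R(e)=0$ or $R(e)=-10$.

The induced foliation on $\mathbb{P}^2$ is a Riccati foliation for the pencil of lines through $[1:0:0]$, with these three invariant fibers. The local monodromy has order three if $R(e)=0$. It is trivial if $R(e)=-10$, because the singularity $(3,1)$ is linearizable. The product of the three monodromies is trivial, so $R(e)$ cannot vanish for exactly one $e$. The three values determine $R$, and the symmetries of $Y_3$ permute them arbitrarily. What remains is $Y_3^{[2]}$ and the two vector fields $W_q$.
\end{proof}

\begin{Lemma}\label{W}The vector fields $W_q$ are nondegenerate and univalent.\end{Lemma}
\begin{proof}
A nontrivial zero would be of the form $(\rho,\rho e)$ with $10q(e)=1$, whereas $q(e)\in\{0,1\}$.

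Let $h=Y_3q$ and $H=y^3-z^3$. For both choices of $q$ we have $Y_3h=6q^2$. Hence
\[q'=h-2xq,\qquad h'=6q^2-3xh,\qquad H'=-3xH.\]
It follows that $U=x^2-4q$ satisfies $U''=6U^2$, and that $x=\frac23\psi'/\psi$ with $\psi''=\frac{15}4U\psi$. The function $U$ is meromorphic on $\C$, of the form $t^{-2}+O(t^4)$ at each pole. There $\psi$ has the exponents $-\frac32$ and $\frac52$, without logarithms. So $\psi^2$, $x$, $q$, $h$ and $H=\mathrm{const}\cdot\psi^{-2}$ are meromorphic on $\C$. We may assume that $H\not\equiv0$.

For the second choice of $q$ we are done, as $y+z=h/q$ and $y-z=H/(3q)$. For $q=yz$, the functions $y^3$ and $z^3$ are $\frac12(h\pm H)$ and their product is $q^3$. We must show that their orders at each point are divisible by three. This is clear if the two orders are equal. If not, the smaller one is $\operatorname{ord}h=\operatorname{ord}H\in\{0,3,-2,-5\}$. In the last two cases $10q=x^2-x'$ has a double pole, so the smaller order is at most $-4$, while $h=q'+2xq$ has order at least $-3$. Thus only $0$ and $3$ occur.
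\end{proof}

\subsection{Reductions with two orbits with exponents $(1,4)$ or $(2,3)$}
\begin{Lemma}\label{two}
If two radial orbits of a reduction $M$ of $X$ have exponents in $\{(1,4),(2,3)\}$, then $M$ is some $Y_4^{[n]}$ or a reduction of one of {\rm XVI, XXIV--XXVIII}.
\end{Lemma}
\begin{proof}
By~\eqref{trace}, $\dv M$ vanishes on both orbits. If $x=\dv M$ is not zero, the plane $x=0$ is invariant. By~\eqref{half}, both tangent exponents are $4$ and $A=0$. After scalings, the restriction is $Y_4$ and, the transverse exponents being $1$, $x'=x^2$. The other three orbits have $\sum1/\xi=0$, and Lemma~\ref{susp} applies.

If $\dv M=0$, every pair of exponents is $(1,4)$, $(2,3)$ or $(-a,a+5)$ with $a\geq1$, and $\sum1/\xi=\frac12$. There are three or four dicritical orbits; let $j$ of them be $(1,4)$. If there are four, the saddle has $-1/\xi=\frac16+\frac j{12}$, so $j=0$. If there are three, $j/12$ is a sum of two reciprocals of numbers among $6,14,24,36,50,66,84,\dots$. The only solutions are $\frac1{12}=\frac1{14}+\frac1{84}=\frac1{24}+\frac1{24}$. We obtain the last three rows of Table~\ref{exps}.

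In each of these rows there are two orbits $(2,3)$. By~\eqref{half} they do not both lie in an invariant plane, so one is admissible. The lift at that orbit is nondegenerate, univalent and in the second family. Hence it appears in the Main Theorem of~\cite{G18}. Its exponents do not include two pairs of the form $(u,v)$, $(u,-v)$, while those of I--XV always do. Comparison with the rest of Table~1 of~\cite{G18} leaves XVI and XXIV--XXVIII.
\end{proof}

\subsection{Reductions with an orbit with exponents $(1,3)$}
\begin{Lemma}\label{onethree}
Let $c$ be a radial orbit with exponents $(1,3)$ of a reduction $M$ of $X$. Either $M$ is a lift of some $Y_6^{[n]}$ or of one of Chazy {\rm IX--XII}, or $c$ lies in an invariant plane whose other radial orbit has exponents $(-2,5)$.
\end{Lemma}
\begin{proof}
Choose coordinates $(x,s,y)$ of weights $(1,1,2)$ with $c=(0,-1,0)$. Then $s'\equiv-s^2$ modulo $(x,y)$, and
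\[x'=\varepsilon y+x(a_1s+a_0x),\qquad y'=y(b_1s+b_0x)+x(e_2s^2+e_1xs+e_0x^2).\]
The linear part of $E-M$ acts by $dx\mapsto(1+a_1)dx-\varepsilon\,dy$ and $dy\mapsto(2+b_1)dy-e_2\,dx$, with eigenvalues $1$ and~$3$.

If $dx$ is an eigenvector for $3$, then $\varepsilon=0$ and $a_1=2$. The plane $x=0$ is invariant, with tangent exponent $1$ at $c$. By~\eqref{half}, $A=-3$, and the other orbit has $s=-2$ and tangent exponent $-2$. Its transverse exponent is $1-2s=5$.

Otherwise, by adding a multiple of $xs$ to $y$, we make $dy$ an eigenvector for~$3$. Then $e_2=0$, $b_1=1$ and $a_1=0$. Replacing $y$ by $y+e_1x^2$, and then adding a multiple of $x$ to $s$, gives $y'=ys+e_0x^3$. By~(P) there is a meromorphic solution with $s\sim1/t$ and $x(0)\neq0$. The function $h=\exp\int s$ has a simple zero at $t=0$, and $(y/h)'=e_0x^3/h$ has no residue. Hence $e_0=0$.

By nondegeneracy $a_0\neq0$, and we scale it to~$1$. By Lemma~\ref{lift}, $M$ is a lift of the nondegenerate univalent vector field
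\[x'=x^2+\varepsilon y,\qquad y'=z,\qquad z'=\beta xz+\gamma x^2y+\delta y^2.\]
If $\varepsilon\neq0$, then $(x,x',x'')$ are coordinates and Section~\ref{chazy} applies. If $\varepsilon=0$, then $\delta\neq0$, and the restriction to $x=0$ is $Y_6$ after scaling. The three radial orbits have $\sum1/\xi=\frac12-\frac13$, and the one in $x=0$ has $\xi=6$. So one of the other two is dicritical, and Lemma~\ref{susp} applies.
\end{proof}

\section{At most four dicritical orbits}\label{sec:four}

\begin{Proposition}\label{four}
If $X$ is in neither of the first two families and has at most four dicritical orbits, then it appears in {\rm(b)--(e)}.
\end{Proposition}

By hypothesis, no orbit has $\xi=1$ and at most one has $\xi=2$. This gives three cases.

\subsection{No orbit with $\xi=2$}
The dicritical orbits have $\xi\geq3$, and $\sum 1/\xi>1$ over them, so there are four. They have $\tau\geq3$ or $\tau\le-5$. Drop the saddles from~\eqref{relX} and apply Lemma~\ref{key} with $a=\tau_0=3$ and $k=4$. Three of the orbits have $\tau=3$, and Lemma~\ref{three} concludes.

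\subsection{An orbit with exponents $(-1,-2)$}
Its invariant plane also contains orbits $(1,b)$ and $(1,-1-b)$, with $b\geq3$. By~\eqref{relX}, the other four orbits satisfy
\[\sum\frac{(\tau-t)^2}\xi=2-6t+\nu t^2,\qquad\nu=\frac12-\frac1{b(b+1)}\geq\frac5{12},\qquad\sum\kappa=1.\]
So exactly two of them are dicritical, say with $3\le\xi_1\le\xi_2$, and both are positive. Let $\epsilon=1/\xi_1+1/\xi_2-\nu>0$. For $t<0$ we have $(\tau_i-t)^2\le(\xi_i-t)^2$, and therefore $\xi_1+\xi_2-2+2t+\epsilon t^2\geq0$. Taking $t=-1/\epsilon$,
\[\epsilon\,(\xi_1+\xi_2-2)\geq1.\]
As $\epsilon>0$, the pair $(\xi_1,\xi_2)$ is $(4,4)$, $(4,5)$ or $(3,m)$. The first two violate the inequality. For the third it gives $(\frac1m-\frac1{12})(m+1)\geq1$, so $m=3$, and then $b=3$. Thus $X$ has three orbits $(1,3)$, contrary to Lemma~\ref{three}. This case does not occur.

\subsection{An orbit with exponents $(1,2)$}
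Let $M$ be the reduction. It has at most three dicritical orbits. We first exclude some exponents for $M$.

\emph{No dicritical orbit has $\xi\le2$.} This is clear for the four orbits that $M$ shares with $X$. The fifth has distinct exponents, and if these were $\pm(1,2)$, then $X$ would have an orbit $\pm(1,1)$.

\emph{No orbit has exponents $(2,2)$.} It would be an orbit of $X$ outside $f=0$. By~\eqref{radial}, it would span with the orbit $(1,2)$ an invariant plane having two tangent exponents equal to~$2$, which is impossible.

\emph{No orbit has exponents $(-1,-3)$.} By~\eqref{relM}, the other four would have $\sum\kappa=\frac13$. They would be $(2,3)$ and $(1,n_i)$, $i=1,2,3$, with $\sum1/n_i=0$ and $\sum n_i=-3$. Then $\sum n_i^2=9$, so the $n_i$ would be $1,-2,-2$, and an orbit would have $\xi=1$.

Suppose that $M$ has no orbit $(1,3)$. Then the dicritical orbits have $\xi\geq4$, so there are three, and they have $\tau\geq4$ or $\tau\le-5$. By~\eqref{relM} and Lemma~\ref{key} with $a=\tau_0=4$ and $k=3$, two of them have $\tau=4$. Lemma~\ref{two} concludes.

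Suppose that $M$ has an orbit $(1,3)$. By Lemma~\ref{onethree}, it remains to rule out that every such orbit lies in an invariant plane together with an orbit $(-2,5)$. As this plane is unique, there is then only one orbit $(1,3)$. The three orbits off the plane satisfy
\begin{equation}\label{rest}\sum\frac{(\tau-t)^2}\xi=\frac4{15}\Big(\frac92-t\Big)^2.\end{equation}
Exactly two of them are dicritical, and these have $\xi\geq4$. By Lemma~\ref{key} with $a=\frac{15}4$, $\tau_0=\frac92$ and $k=2$, one of the two has $\tau=4$. Let $\xi_1\in\{4,6\}$ be its product of exponents, and let the other have $\tau=m+4$ and product~$\xi_2$.

The term of the saddle in~\eqref{rest} has zero discriminant as a polynomial in $t$. This gives
\[\xi_2=15m^2-\xi_1(2m-1)^2.\]
If $\xi_1=6$, then $\xi_2>0$ forces $m\in\{1,2\}$. If $\xi_1=4$, it forces $1\le m\le15$, and $(m+5)^2-4\xi_2=5m^2-54m+41$ must be a square. This number is negative for $m\le9$ and then takes the values $1,52,113,184,265,356$, so $m=10$. In the three cases, \eqref{rest} gives for the saddle
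\[(u+v,uv)=(3,-90),\qquad(8,-15),\qquad(43,-840).\]
Then $(u-v)^2$ is $369$, $124$ or $5209$, and none of these is a square. This proves Proposition~\ref{four}.

\section{At least five dicritical orbits}\label{sec:five}

\begin{Proposition}\label{five}
If $X$ is in neither of the first two families and has $\ell\geq5$ dicritical orbits, then it has a reduction with two orbits $(2,3)$. By Lemma~\ref{two}, it appears in the list.
\end{Proposition}

By~\eqref{relX}, $\sum(u_i/v_i+v_i/u_i)=2$, so there is a saddle and $\ell\le6$. Let $\F$ be the foliation induced on $\mathbb{P}^2$. We will remove all its singularities, and then count the singular points of the resulting surface.

We work in the setting of~\cite{Bru}. Surfaces are projective with cyclic quotient singularities, at which the foliation is the quotient of a regular one, and the singularities of the foliation are reduced. Let $K_\F$ and $N$ be its canonical and normal classes, and let $\rho$ be the Picard number. We use the following results of Miyaoka, McQuillan, Mendes and Brunella; see~\cite[Sections~2, 4--6 and~9]{Bru}, \cite{McQ}, \cite{Men} and~\cite[Section~2]{PS}.
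\begin{enumerate}
\item[(F1)] A noninvariant irreducible curve has $(K_\F+C)\cdot C\geq0$, with equality only if it is everywhere transverse to $\F$. For an invariant curve, $K_\F\cdot C=-\chi_{\rm orb}(C)+Z(\F,C)$, and $C^2$ is the sum of the Camacho--Sad indices.
\item[(F2)] Unless $\F$ is a rational fibration, $K_\F$ is pseudoeffective. In that case an irreducible curve with $K_\F\cdot C<0$ can be contracted, within this setting, to a point where $\F$ is regular.
\item[(F3)] If $K_\F$ is nef and $K_\F^2=0$, then either $K_\F\equiv0$, or $K_\F$ has Kodaira dimension one, or $\F$ is a Hilbert modular foliation. In the second case, if the Iitaka fibration has genus at least two, then $\F$ is itself a fibration of genus at least two.
\end{enumerate}

\subsection{A model without singularities}
Write the exponents of the $i$th dicritical orbit as $g_i(p_i,q_i)$, with $p_i,q_i$ positive and coprime and $g_i\in\Z$. Blow up each of these points with weights $(p_i,q_i)$, in linearizing coordinates. We get a surface $\widehat S$ with $\rho=1+\ell$. The exceptional curve $D_i$ is transverse to $\F$ and has $D_i^2=-1/(p_iq_i)$. It carries two points of types $\frac1{p_i}(1,-q_i)$ and $\frac1{q_i}(1,-p_i)$, which are smooth when the order is~$1$. The singularities of $\F$ on $\widehat S$ are the $7-\ell$ saddles.

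If $\F$ were a rational fibration, the saddles would be the nodes of its fibers, which are trees. Then $1+\ell=2+(7-\ell)$, that is, $\ell=4$. So $K_\F$ is pseudoeffective.

With $H$ the class of a line, $K_\F=H-\sum D_i$ and $N=4H-\sum(p_i+q_i)D_i$. Put
\[K=K_\F+\sum(1-1/|g_i|)D_i,\qquad L=K_\F+\sum(1-1/g_i)D_i.\]

Let $C$ be an irreducible invariant curve, of geometric genus $\gamma$. Each branch of its image in $\mathbb{P}^2$ at a singular point of $\F$ has an \emph{index} $\iota$. This is the tangent exponent if the branch is an axis of the linearizing coordinates, and $g_i$ otherwise. By the linearization of $E-X$, a local parameter of the branch is $t^\iota$, where $t$ is the time of $X$. The form $dt$ is defined on $C$ up to a constant factor, and has order $1/\iota-1$ at the branch. Hence
\begin{equation}\label{GB}\sum(1-1/\iota)=2-2\gamma.\end{equation}
In particular $\gamma\le1$.

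We now contract invariant curves one at a time, keeping the same letters for the direct images. Let $\sum'$ denote a sum over the saddles that remain, or over the branches of $C$ at these. Let $\sum''$ denote a sum over the other branches of $C$. We claim that at every stage
\begin{gather}
K\cdot C=2\gamma-2+{\sum}'1+{\sum}''(1-1/|\iota|),\qquad L\cdot C={\sum}'1/\iota,\label{ind1}\\
K^2={\sum}'1/\xi,\qquad L\cdot N={\sum}'(u+v)/\xi.\label{ind2}
\end{gather}
On $\widehat S$, a branch that meets $D_i$ at a point of order $m$ has $\iota=g_im$ and intersection number $1/m$. So~\eqref{ind1} follows from (F1) and~\eqref{GB}, and~\eqref{ind2} follows from~\eqref{relX}.

Suppose that $K\cdot C<0$ for an irreducible curve $C$. Since $K$ is pseudoeffective, $C^2<0$. The coefficients of $K-K_\F$ lie in $[0,1)$, so (F1) shows that $C$ is invariant, and then that it contains a saddle. By~\eqref{ind1}, $C$ is rational, it has exactly one branch at a remaining saddle, and at most one other branch has an index different from $\pm1$. Let $(u,v)$ be the exponents of this saddle, with $u$ tangent to $C$. Then~\eqref{GB} shows that
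\begin{equation}\label{indices}\text{the other branches of $C$ have index $1$, except for one of index $-u$ when $u\neq-1$.}\end{equation}
Thus $K\cdot C=-1/|u|$, $L\cdot C=1/u$, $C^2=v/u$ and $N\cdot C=C^2+1$.

As $K_\F\cdot C\le K\cdot C<0$, we may contract $C$ by (F2). The new classes $K$ and $L$ pull back to $K-C/|v|$ and $L-C/v$. Another invariant curve can meet $C$ only at the saddle, transversally, along a branch of index~$v$. It follows that \eqref{ind1} and~\eqref{ind2} persist.

The process stops at a surface $S$ on which $K$ is nef. Then $K^2\geq0$, so no saddle remains, by~\eqref{ind2}. We have contracted $7-\ell$ curves, and on $S$
\[\rho=2\ell-6\geq4,\qquad K^2=0,\qquad L\cdot N=0.\]
Invariant curves of $S$ have $C^2=0$. So by (F1), \emph{every irreducible curve with $C^2<0$ has $K_\F\cdot C>0$}. Therefore $K_\F$ is nef, and $0\le K_\F^2\le K\cdot K_\F\le K^2=0$.

\subsection{An elliptic fibration}
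Consider a fibration of $S$ on whose fibers $K_\F$ has degree zero. By the last paragraph its fibers are irreducible. By (F1), each reduced fiber is a leaf or is everywhere transverse to $\F$, so it is smooth in the orbifold charts. Its genus is not zero, since $\rho>2$. We show that there is such a fibration of genus one, following the cases of (F3).

If $\F$ were Hilbert modular then, having no singularities, it would come from one factor of a compact quotient of the bidisc. The class $-N$ would be the canonical class of the other factor, so it would be nef, with $K_\F\cdot N<0$. As $L-K_\F$ is effective, this contradicts $L\cdot N=0$.

If $K_\F$ has Kodaira dimension one, we take the Iitaka fibration. Its genus is at most one, by (F3) and~\eqref{GB}.

If $K_\F\equiv0$, it is torsion, as $S$ is rational. The associated cyclic cover $\widetilde S$ is smooth, and on it $\F$ is generated by a vector field without zeros, on whose line the Galois group acts faithfully. By~\cite[Section~5]{Bru}, either $\F$ is an elliptic fibration, or $\widetilde S$ is a $\mathbb{P}^1$-bundle over an elliptic curve, or $\widetilde S$ is a torus. In the first case we take $\F$ itself. The second is excluded by $\rho\geq4$. In the third, $\rho\geq4$ forces a generator of the group to act trivially on $H^{1,1}(\widetilde S)$, so its linear part is a scalar~$\lambda$. Since $S$ is rational, $\lambda\neq\pm1$. The lattice is then a module over the imaginary quadratic ring $\Z[\lambda]$, so $\widetilde S$ contains an elliptic curve. The translates of this curve give the fibration.

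The reduced fibers have $\chi_{\rm orb}=0$. Each is either a smooth elliptic curve avoiding the singular points of $S$, or a rational curve through points of orders $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ or $(2,2,2,2)$. If $r$ fibers are rational, the Euler characteristic of $S$ is $2r=2+\rho$, so $r=\ell-2\in\{3,4\}$.

In the relatively minimal model, these fibers have Kodaira types $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$ or $II^*$, and their Euler numbers add up to~$12$. The last two types cannot occur, as $r\geq3$. The other five carry the following singular points of $S$, where $[m]$ stands for $\frac1m(1,1)$ and $A_2$ for $\frac13(1,2)$:
\[\begin{array}{c|ccccc}
\text{Euler number}&2&3&4&6&8\\\hline
\text{singular points}&[2],[3],[6]&[2],[4],[4]&[3],[3],[3]&[2],[2],[2],[2]&A_2,A_2,A_2
\end{array}\]
The $j$-invariant has no poles and is constant, so the Euler number $3$ does not occur together with $2$, $4$ or~$8$.

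\subsection{Counting the singular points}
Call a singular point of $S$ \emph{old} if it is not the image of a contracted curve. All but at most $7-\ell$ are old, and each old point lies on exactly one $D_i$. Two old points on the same $D_i$ have coprime orders. In that case $\{p_i,q_i\}=\{2,3\}$ and the points are $[2]$ and $[3]$; we call such a $D_i$ \emph{full}.

If $\ell=6$, the Euler numbers are $(2,2,2,6)$, $(2,2,4,4)$ or $(3,3,3,3)$. There are at least eleven old points, hence five full curves. But none of these configurations has five points $[2]$ and five points $[3]$.

So $\ell=5$. The Euler numbers are $(2,2,8)$, $(2,4,6)$, $(4,4,4)$ or $(3,3,6)$. There are at least seven old points, hence two full curves, and this excludes the last two configurations.

\subsubsection{Euler numbers $(2,2,8)$}
There are nine singular points, and only two are of type $[2]$. So two curves $D_i$ are full, each of the other three carries one old point, and the two contracted curves map to two distinct singular points. These last five points are of type $A_2$ or $[6]$.

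For the three curves that are not full, either $\{p_i,q_i\}=\{1,3\}$, or $p_i+q_i\geq7$ and $p_iq_i\geq12$. The first possibility holds for at least two of them, because $\sum1/\xi>1$ over the dicritical orbits. So $\widehat S$ has at most one singular point that is not old. The two contracted curves are disjoint, and hence one of them, $C$, lies in the smooth part of $\widehat S$. It cannot contract to $A_2$, so $C^2=-6$. It contains one saddle, so $K_\F\cdot C=-1$ and $N\cdot C=-5$. With $e=H\cdot C>0$ and $n_i=D_i\cdot C\in\Z_{\geq0}$, these three equations read
\[\sum p_iq_in_i^2=e^2+6,\qquad\sum n_i=e+1,\qquad\sum(p_i+q_i-4)n_i=1.\]
Hence $C$ meets one full curve once, and otherwise meets only curves with weights $\{1,3\}$. For the latter, $\sum n_i=e$ and $3\sum n_i^2=e^2$. By the Cauchy--Schwarz inequality there are three of them, each with $n_i=e/3$. So the second contracted curve also lies in the smooth part, and the same conclusions hold for it. Being disjoint, the two contracted curves meet different full curves.

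Suppose that one of these three orbits has exponents $(g,3g)$ with $g\neq1$. By~\eqref{indices}, both saddles are $(-g,6g)$, and the other four dicritical orbits have $g_i=1$. The relation $\sum(u+v)/\xi=4$ becomes $\frac{13}3-\frac1{3g}=4$, so $g=1$ after all. Thus $X$ has three orbits $(1,3)$, and Lemma~\ref{three} contradicts $\ell=5$.

\subsubsection{Euler numbers $(2,4,6)$}
There are at least eight old points, none of type $A_2$, and at least three full curves. The orbits of these three have $\xi\geq6$, so one of the other two dicritical orbits has $\xi\leq3$. If it had $\xi=3$, its curve would carry no old point. The other four would be full, and $\sum1/\xi\le1$ over the dicritical orbits, which is false. So its exponents are $\pm(1,2)$, and its curve carries at most one old point.

Of the other four dicritical orbits, three have exponents proportional to $(2,3)$. The curve of the fourth carries a point $[2]$, $[3]$ or $[6]$, and its exponents are not $\pm(1,2)$. Therefore none of the four has an exponent $\pm1$, and each either is $\pm(2,3)$ or has $\xi\geq8$. By Section~\ref{planes}, an orbit $(-1,-2)$ would be accompanied by a dicritical orbit $(1,b)$. So the exponents are $(1,2)$, and $X$ has a reduction $M$.

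The four dicritical orbits of $M$ have the exponents just described, except that at most one pair $\pm(a,b)$ is replaced by $\pm(b,a+b)$, which has $\xi\geq8$. At least two pairs remain proportional to $(2,3)$. If at most one of the four had $\xi=6$, we would get $\sum1/\xi\le\frac16+\frac1{24}+\frac18+\frac18<\frac12$, against~\eqref{relM}. So two of them are $\pm(2,3)$. All four have $\kappa\geq\frac13$. If one is $(-2,-3)$, for which $\kappa=2$, then $\sum\kappa=3$ forces the other three to be $(2,3)$. In any case $M$ has two orbits $(2,3)$. This proves Proposition~\ref{five}.

\section{The Riccati equations in the first two families}\label{sec:ric}

\begin{Proposition}\label{ric}
A nondegenerate vector field among {\rm V--XV}, with integer parameters, is univalent if and only if \eqref{star} holds.
\end{Proposition}
\begin{proof}
In~\cite[Sections~3.2, 4.1.1, 4.2.2 and~4.3.1]{G18}, each of these vector fields is birationally transformed into a univalent planar system coupled with a Riccati equation $w'=w^2+A(t)$. For VI, VII and XI--XIII two Riccati equations are given there, but one suffices, since $xy$ is a variable of the planar system. The coefficient $A$ is a polynomial of weight two evaluated on a solution of the planar system, which we may assume to be nonradial.

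The affine changes of $t$ that preserve this solution, up to the weighted scaling, form a group~$\Gamma$. It is a Euclidean triangle group for VIII--XV. It is cyclic of order $|m|$ for V, and of order two for VI and VII; in these cases we add the point $t=\infty$. The differential $A\,dt^2$ is $\Gamma$-invariant and has at most double poles. Its poles, and the points with nontrivial stabilizer, lie in three orbits of $\Gamma$.

Hence $\psi''+A\psi=0$ is projectively the pull-back of a hypergeometric equation. At a point with a stabilizer of order $\mu$, where the double pole has coefficient $\frac14(1-j^2)$, the exponent difference downstairs is $\theta=j/\mu$. Here $j$ is one of the integer parameters, or is $1$ at a regular point. The formulas for $A$ in~\cite{G18} give the values in Table~\ref{theta}.

The solutions of the Riccati equation are all single-valued exactly when every local projective monodromy upstairs is trivial. Each of these is the $\mu$th power of a local monodromy downstairs. Since $\mu\theta\in\Z$, it is trivial exactly when the singularity downstairs is not logarithmic. This can fail only for an integer $\theta$, say $\theta_i\geq0$. The hypergeometric parameters may then be taken to be $c=1-\theta_i$ and $a,b=\frac12(1-\theta_i+\theta_j\pm\theta_l)$. The recurrence for the coefficients of a series solution shows that there is no logarithm exactly when $a$ or $b$ equals $-h$ for an integer $0\le h<\theta_i$. This is~\eqref{star}.
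\end{proof}

\begin{proof}[Proof of the Main Theorem]
The vector fields in (a) are univalent by Proposition~\ref{ric} and by~\cite{G18}, where I--IV are integrated for parameters of either sign. Those in (b)--(e) are univalent by~\eqref{subs}, Lemma~\ref{W}, Section~\ref{chazy} and~\cite{G18}, together with birational invariance.

Conversely, let $X$ be nondegenerate and univalent. If it is in neither of the first two families, Propositions~\ref{four} and~\ref{five} apply. Otherwise, by~\cite{G18}, it is one of I--XXVIII, with integer parameters in the cases I--XV. In I--IV, a parameter $0$ or $\pm1$ produces either a zero exponent, which is impossible, or an orbit $(1,1)$. In the latter case $X$ is one of V and VIII--X, by~\cite[Section~3.2]{G18}. For V--XV, Proposition~\ref{ric} gives~\eqref{star}.
\end{proof}

\end{document}
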